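\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W_{[0,1]}}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\rH}{\mathbb H}
\newcommand{\rG}{\mathbb G}
\newcommand{\cutnorm}[1]{\| #1 \|_{\rm cut}}
\DeclareMathOperator{\Adm}{Adm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bernstein Polynomials on Graphon Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homomorphism densities are the monomials of dense graph limit theory. By a
theorem of Diao, Guillot, Khare, and Rajaratnam, the densities of multigraphs
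with at most $N$ edges form a basis of the $L^1$-continuous graphon parameters
whose $(N+1)$st G\^ateaux derivatives vanish. We give a short, self-contained
proof, based on taking one expectation. The mean of such a parameter over a
random $n$-vertex sample of a graphon is, term by term, a combination of these
densities, and it converges to the parameter as $n \to \infty$. The same
argument gives the refinement for parameters that are continuous in the cut
norm.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Dense graph limit theory \cite{LS:2006,BCLSV:2008,Lovasz:2012} turns
parameters of large graphs into functions on a convex set, where they can be
differentiated. Diao, Guillot, Khare, and Rajaratnam \cite{DGKR:2015}
developed the resulting calculus and determined its polynomials. The purpose of
this paper is to give a simpler proof of their main theorem. We begin with the
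notation needed to state it.

Let $\WW$ be the space of bounded symmetric measurable functions
$[0,1]^2 \to \R$. Its elements with values in $[0,1]$ are the \emph{graphons},
and they form the set $\W$. Besides the $L^1$ norm we use the \emph{cut norm}
\[
\cutnorm{f} := \sup_{S,T \subset [0,1]} \Big| \int_{S \times T} f \Big|
\ \leq\ \|f\|_1 .
\]
Write $f^\sigma(x,y) := f(\sigma(x),\sigma(y))$. We call $F : \W \to \R$ a
\emph{class function} if $F(f) = F(g)$ whenever
$\inf_\sigma \cutnorm{f - g^\sigma} = 0$, where $\sigma$ runs over the
measure-preserving bijections of $[0,1]$.

All multigraphs below are finite and loopless. The \emph{homomorphism density}
of a multigraph $H$ in $f \in \WW$ is
\[
t(H,f) := \int_{[0,1]^{V(H)}} \prod_{ij \in E(H)} f(x_i,x_j)
\prod_{i \in V(H)} dx_i ,
\]
with edges repeated according to multiplicity. Deleting isolated vertices does
not change it. Let $\HH_{\leq N}$ be the finite set of isomorphism classes of
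multigraphs with at most $N$ edges and no isolated vertices. It includes the
empty graph, whose density is $1$. The G\^ateaux derivatives $d^m F$ and the
admissible directions $\Adm(f)$ are recalled in Definition \ref{Dgateaux}.

\begin{theorem}[{Diao--Guillot--Khare--Rajaratnam
\cite[Theorem 1.4]{DGKR:2015}}]\label{thm:main}
Fix $N \geq 0$, and suppose that the class function $F : \W \to \R$ is
$L^1$-continuous and $N+1$ times G\^ateaux differentiable. The equation
\begin{equation}\label{Emain}
d^{N+1} F(f; g_1, \dots, g_{N+1}) = 0
\qquad \text{for all } f \in \W,\ g_1, \dots, g_{N+1} \in \Adm(f)
\end{equation}
holds precisely when $F = \sum_{H \in \HH_{\leq N}} a_H\, t(H,-)$ for some real
numbers $a_H$. These numbers are determined by $F$. When $F$ is also continuous
in the cut norm, $a_H = 0$ for every $H$ with a multiple edge.
\end{theorem}

The substance of the theorem is that the densities span the solutions of
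\eqref{Emain}, and our proof of this can be summarized in one line. Choose
independent uniform points $x_1, \dots, x_n \in [0,1]$, and let $\rH_n(f)$ be
the graph on $n$ vertices with edge weights $f(x_i,x_j)$. On weighted graphs of
this size, a solution $F$ is an ordinary polynomial of degree at most $N$. The
expectation of a monomial in the weights is, by definition, a homomorphism
density. Thus
\[
F(f) = \lim_{n \to \infty} \E\, F(\rH_n(f))
= \lim_{n \to \infty} \sum_K c_{n,K}\, t(K,f),
\]
where every $K$ has at most $N$ edges. Such a limit cannot leave the
finite-dimensional span of these densities.
\medskip

\noindent {\bf Earlier proofs.}
The original proof \cite{DGKR:2015} analyzes consistency relations among the
derivatives of $F$ at $0$. The simplest previous proof that we know is that of
L.~M.~Lov\'asz and Zhao \cite{LZ:2017}, and we take from it our first step,
that $F$ is a polynomial on $n$-vertex weighted graphs. They go on to
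\begin{enumerate}[(a)]
\item expand this symmetric polynomial in injective homomorphism densities;
\item pass to ordinary densities by inverting a triangular matrix;
\item use linear independence to match the coefficients obtained for $n$, $n'$,
and $nn'$ vertices;
\item extend the identity to all graphons by continuity of the densities.
\end{enumerate}
Both papers then treat the cut norm by a separate argument, which quotes the
cut-norm continuity of simple graph densities and the approximation of graphons
by $\{0,1\}$-valued ones.

Taking the expectation replaces all of (a)--(d). We never classify symmetric
polynomials or compare coefficients for different $n$, and the spanning
argument uses nothing about homomorphism densities beyond their definition. It
also covers the cut norm, once the weights are replaced by coin flips. What we
need instead is a bound on $F$ and the standard fact that samples converge.
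Both are proved below in a few lines.
\medskip

\noindent {\bf Sampling.}
The functions $\E\, F(\rH_n(-))$ are analogues of Bernstein's polynomials
\cite{Bernstein:1912}, which likewise approximate a continuous function without
raising the degree of a polynomial. Estimating a continuous parameter from a
sample is the basis of parameter testing \cite{BCLSV:2008},
\cite[Chapter 15]{Lovasz:2012}. More recently, Levin and Chandrasekaran
\cite{LC:2025} showed that symmetric polynomials which are unchanged by
duplicating entries are moments of samples of a fixed size. From this structure
theorem they deduce in \cite{LC:2026} that such polynomials can be estimated by
sampling. Our argument runs in the opposite direction.

\subsection{Organization of the paper}
Section \ref{S2} contains two preliminary lemmas, one from calculus and one
from probability. Section \ref{S3} proves Theorem \ref{thm:main}. No result on
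graph limits is assumed.

\section{Preliminaries}\label{S2}

Put $[n] := \{1, \dots, n\}$ and $I_i := (\frac{i-1}{n}, \frac{i}{n}]$. Let
$\WW_n$ be the set of graphons $w$ that take a constant value $w_{ij}$ on each
$I_i \times I_j$, with $w_{ii} = 0$. We ignore null sets, and regard $\WW_n$
both as the set of weighted graphs on $[n]$ and as a cube with coordinates
$w_{ij}$, $i<j$. The monomials in these coordinates are
\[
w^K := \prod_{ij \in E(K)} w_{ij}, \qquad K \text{ a multigraph on } [n],
\]
and the degree of $w^K$ is the number of edges of $K$.

\subsection{Differentiation on weighted graphs}

We use the derivatives of \cite{DGKR:2015}.

\begin{definition}\label{Dgateaux}
For $f \in \W$, let $\Adm(f)$ consist of those $g \in \WW$ with
$f + \lambda g \in \W$ for all small $\lambda > 0$. For such $g$, set
\[
dF(f;g) := \lim_{\lambda \to 0,\ f + \lambda g \in \W}
\frac{F(f + \lambda g) - F(f)}{\lambda}.
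\]
Inductively, $d^m F(f; g_1, \dots, g_m)$ is the derivative of
$d^{m-1} F(-; g_1, \dots, g_{m-1})$ at $f$ in the direction $g_m$.
\end{definition}

\begin{lemma}\label{Lpoly}
Suppose $F : \W \to \R$ is $L^1$-continuous and satisfies \eqref{Emain}. Then:
\begin{enumerate}[(i)]
\item on each cube $\WW_n$, $F$ is a polynomial of degree at most $N$;
\item $F$ is bounded on $\bigcup_n \WW_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the interior of the cube, the coordinate directions and their negatives
are admissible, so all partial derivatives of order $N+1$ vanish. Hence $F$ is
a polynomial of degree at most $N$ there. (By induction on $N$, its first
partial derivatives are polynomials of degree less than $N$, or zero if $N=0$;
integrate them along paths parallel to the axes.) Continuity extends the
identity to the boundary.

(ii) Choose $0 < \epsilon \leq 1$ such that $|F(g)| \leq |F(0)| + 1$ whenever
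$\|g\|_1 \leq \epsilon$. For $w \in \WW_n$, the polynomial $s \mapsto F(sw)$
has degree at most $N$ and is bounded by $|F(0)|+1$ on $[0,\epsilon]$. Lagrange
interpolation at $N+1$ fixed points of $[0,\epsilon]$ bounds its value at $s=1$
independently of $n$ and $w$.
\end{proof}

\subsection{Sampling and homomorphism densities}

The following random graphs are the usual ones in the theory
\cite[Chapter 10]{Lovasz:2012}.

\begin{definition}
Let $f \in \W$, and let $x_1, \dots, x_n$ be independent and uniform in
$[0,1]$. Define $\rH_n(f) \in \WW_n$ by the weights $f(x_i,x_j)$, $i<j$. Define
$\rG_n(f) \in \WW_n$ by independently replacing each weight $p$ by $1$ with
probability $p$, and by $0$ otherwise. Let $\rH_n^*(f)$ and $\rG_n^*(f)$ be the
same graphs with the vertices relabelled so that the $x_i$ increase.
\end{definition}

Directly from the definitions, every multigraph $K$ on $[n]$ satisfies
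\begin{equation}\label{Emoments}
\E \big[ \rH_n(f)^K \big] = t(K,f), \qquad
\E \big[ \rG_n(f)^K \big] = t(K^{\rm simp},f),
\end{equation}
where $K^{\rm simp}$ is $K$ with all edge multiplicities reduced to one.

The next lemma is well known; see \cite[Theorem 4.5]{BCLSV:2008} and
\cite[Theorem 2.14]{BCCZ:2019} for versions of it. We include a proof along
standard lines (compare \cite{Schrijver} for the first half).

\begin{lemma}\label{Lsample}
For every $f \in \W$, both $\|\rH_n^*(f) - f\|_1$ and
$\cutnorm{\rG_n^*(f) - f}$ tend to $0$ in probability as $n \to \infty$.
\end{lemma}

\begin{proof}
By the law of large numbers, for $0<s<1$ the $\lceil ns \rceil$th smallest of
the $x_i$ tends to $s$ in probability. So if $g$ is a continuous graphon, then
$\rH_n^*(g)(s,s') \to g(s,s')$ in probability for distinct $s,s' \in (0,1)$,
and $\E \|\rH_n^*(g) - g\|_1 \to 0$ by bounded convergence. Using the same
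points $x_i$ for $f$ and $g$, we have
\[
\E \|\rH_n^*(f) - \rH_n^*(g)\|_1
= \frac{1}{n^2} \sum_{i \neq j} \E\, |f(x_i,x_j) - g(x_i,x_j)|
\leq \|f-g\|_1 .
\]
Continuous graphons are $L^1$-dense in $\W$, so
$\E\|\rH_n^*(f) - f\|_1 \to 0$.

Now condition on the $x_i$, and put $D := \rG_n^*(f) - \rH_n^*(f)$. The
integral $\int_{S \times T} D$ is bilinear in the measures of the sets
$S \cap I_i$ and $T \cap I_j$. Hence $\cutnorm{D}$ is attained at one of the
$4^n$ pairs in which $S$ and $T$ are unions of intervals $I_i$. For each such
pair, the integral is a sum of $\binom n2$ independent terms of mean zero, each
confined to an interval of length $2/n^2$. Hoeffding's inequality
\cite{Hoeffding:1963} and a union bound give
$\mathbb P(\cutnorm{D} > \epsilon) \leq 2 \cdot 4^n e^{-\epsilon^2 n^2} \to 0$.
Since the cut norm is at most the $L^1$ norm, the second assertion follows from
the first.
\end{proof}

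\section{Bernstein polynomials of class functions}\label{S3}

We first show that the densities span the solutions of \eqref{Emain}, and then
that they are linearly independent. Neither argument depends on the other.

\subsection{Spanning}

\begin{prop}\label{Pspan}
Every $L^1$-continuous class function $F$ satisfying \eqref{Emain} lies in
$V := {\rm span} \{ t(H,-) : H \in \HH_{\leq N} \}$. If $F$ is continuous in
the cut norm, then it lies in the subspace spanned by the densities of simple
graphs in $\HH_{\leq N}$.
\end{prop}

\begin{proof}
By Lemma \ref{Lpoly}(i), we can write $F(w) = \sum_K c_{n,K}\, w^K$ on $\WW_n$,
where $K$ runs over the multigraphs on $[n]$ with at most $N$ edges. By
\eqref{Emoments},
\begin{equation}\label{Ebernstein}
B_n F(f) := \E\, F(\rH_n(f)) = \sum_K c_{n,K}\, t(K,f),
\end{equation}
so $B_n F \in V$. Since $F$ is a class function,
$F(\rH_n(f)) = F(\rH_n^*(f))$. This tends to $F(f)$ in probability by Lemma
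\ref{Lsample} and continuity, and it is bounded by Lemma \ref{Lpoly}(ii).
Therefore $B_n F(f) \to F(f)$ for every $f \in \W$.

A finite-dimensional space of functions is closed under pointwise limits, so
$F \in V$. (Indeed, evaluations span the dual of $V$, so there are finitely
many $f_i \in \W$ and $u_i \in V$ with $u = \sum_i u(f_i)\, u_i$ for all
$u \in V$. This identity passes to pointwise limits.)

If $F$ is continuous in the cut norm, use $\rG_n$ in place of $\rH_n$. The
proof is unchanged, except that $K^{\rm simp}$ replaces $K$ in the densities in
\eqref{Ebernstein}.
\end{proof}

\subsection{Linear independence}

The next statement appears in \cite{DGKR:2015,LZ:2017}, and for simple graphs
it goes back to Whitney \cite{Whitney:1932}. The proof is the familiar
triangularity argument, of which we need only one coefficient.

\begin{prop}\label{Pindep}
The functions $t(H,-)$, $H \in \HH_{\leq N}$, are linearly independent on $\W$.
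\end{prop}

\begin{proof}
Given constants $a_H$, not all zero, choose $K$ with $a_K \neq 0$ and with as
many vertices as possible. Take $n$ large and place $V(K)$ inside $[n]$. For
$w \in \WW_n$,
\[
t(H,w) = n^{-|V(H)|} \sum_{\varphi : V(H) \to [n]}\
\prod_{ij \in E(H)} w_{\varphi(i) \varphi(j)} .
\]
Suppose $a_H \neq 0$ and the product indexed by $\varphi$ is the monomial
$w^K$. Then $\varphi$ carries the edges of $H$ to those of $K$, with
multiplicities. Neither graph has isolated vertices, so
$\varphi(V(H)) = V(K)$. By the choice of $K$, the map $\varphi$ is injective,
and hence an isomorphism $H \to K$. Thus the coefficient of $w^K$ in
$\sum_H a_H t(H,w)$ is a positive multiple of $a_K$, and this polynomial does
not vanish identically on $\WW_n$.
\end{proof}

The main theorem now follows.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
For $H \in \HH_{\leq N}$, the expression $t(H, f + \sum_i \lambda_i g_i)$ is a
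polynomial of degree at most $N$ in $\lambda_1, \dots, \lambda_{N+1}$. Hence
every element of $V$ satisfies \eqref{Emain}. The converse is Proposition
\ref{Pspan}, and the $a_H$ are unique by Proposition \ref{Pindep}. If $F$ is
continuous in the cut norm, Proposition \ref{Pspan} gives an expansion
involving only simple graphs, and by uniqueness its coefficients are the $a_H$.
\end{proof}

\begin{remark}
The proof also computes the coefficients. Each $a_H$ is a linear functional on
$V$, and so is a finite combination of evaluations. By \eqref{Ebernstein},
$a_H = \lim_{n \to \infty} \sum_K c_{n,K}$, where the sum is over the
multigraphs $K$ on $[n]$ that become isomorphic to $H$ when their isolated
vertices are deleted.
\end{remark}

\end{document}
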